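\documentclass[3p,preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newproof{proof}{Proof}

\newcommand{\DPCM}{\mathsf{DPCM}}
\newcommand{\NPCM}{\mathsf{NPCM}}
\newcommand{\DCM}{\mathsf{DCM}}
\newcommand{\NCM}{\mathsf{NCM}}
\newcommand{\DPDA}{\mathsf{DPDA}}
\newcommand{\natzero}{\mathbb{N}_0}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\last}{\mathrm{last}}

\begin{document}

\begin{frontmatter}

\title{The Regularity Problem for Deterministic Pushdown Automata with
Reversal-Bounded Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
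The regularity problem is studied for one-way deterministic pushdown
automata that also have reversal-bounded counters. Regularity is known to
be decidable when only one of these two kinds of storage is present. Here,
it is shown to be decidable when both are present, for any number of
counters and reversals, and with no restriction on how the zero tests
influence the use of the pushdown. This extends the regularity test given
by Stearns in 1967. The algorithm rests on a characterization: the language
of such a machine is regular if and only if its intersection with every set
$w_1^*\cdots w_m^*$ is regular. Decidability of regularity for deterministic
pushdown Parikh automata follows. Determinism cannot be omitted, as the
characterization fails for nondeterministic machines with one
1-reversal-bounded counter, and for unions of two deterministic one-counter
languages.
\end{abstract}

\begin{keyword}
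Pushdown Automata \sep Counter Machines \sep Reversal-Bounds \sep
Determinism \sep Regularity \sep Bounded Languages
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

This paper concerns the regularity problem, which asks whether a given
machine can be replaced by a finite automaton. For most nondeterministic
machines with unbounded storage, the problem is undecidable. For
deterministic pushdown automata ($\DPDA$), it was shown to be decidable by
Stearns \cite{Stearns}, whose bounds were improved by Valiant
\cite{Valiant}; see \cite{GP} for a recent generalization to weak
bisimilarity. The machines considered here are deterministic pushdown
automata with finitely many additional counters, each of which changes
between increasing and decreasing a bounded number of times ($\DPCM$).
Pushdown automata with such counters were introduced by Ibarra
\cite{Ibarra}, who proved that their emptiness problem is decidable. They
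have been used to verify recursive programs with numeric data \cite{HL},
and it is decidable whether they accept a bounded language \cite{Baumann}.

Regularity is also understood when there are counters but no pushdown.
Cadilhac, Finkel, and McKenzie \cite{CFM} proved it decidable for
unambiguous constrained automata, which include deterministic Parikh
automata, and the complexity for the latter was determined in \cite{RKZ}.
Clemente, Czerwi\'nski, Lasota, and Paperman \cite{CCLP} showed how to
decide whether two Parikh automata are separated by a regular language.
Applied to a language and its complement, this decides regularity for
deterministic reversal-bounded multicounter machines.

To our knowledge, the problem has remained open for machines with both
kinds of storage. Neither method applies directly. Regular separability is
undecidable in the presence of a pushdown, even a visible one \cite{Kop}.
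The method of Stearns deletes segments of the pushdown, but pushing and
popping a segment now changes the counters, and the counters in turn
determine when the machine pushes and pops.

We prove that regularity is decidable for $\DPCM$, by showing that every
non-regular $\DPCM$ language has a non-regular intersection with some set
$w_1^*\cdots w_m^*$. For $\DPDA$, this property follows from a theorem of
Jan\v{c}ar and \v{S}\'{\i}ma \cite{JS}, who obtain a witness of the form
$vx^*wy^*z$. With counters, two iterated words are not enough, since
$\{a^nb^nc^n \mid n\ge 0\}$ meets every set of that form in a finite set.

Section \ref{sec:prelims} contains notation and the known results that are
used, and Section \ref{sec:normal} gives a normal form. In Section
\ref{sec:sep}, a separation lemma is proved, which serves to replace
counters by finite information. Section \ref{sec:segments} treats pushdown
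contents with several repeated segments. The characterization and the
algorithm are given in Section \ref{sec:main}, and Section
\ref{sec:nondet} shows that they do not extend to nondeterministic
machines.

\section{Preliminaries}
\label{sec:prelims}

We write $\natzero$ for the non-negative integers, $\lambda$ for the empty
word, and $\psi(w)$ for the Parikh vector of $w$, which lists how often
each letter occurs. The left quotient of $L$ by a word $u$ is
$u^{-1}L=\{v \mid uv\in L\}$. A language is regular exactly when it has
finitely many left quotients. For $N\ge 1$, let $m\approx_N n$ if $m=n$, or
if $m,n\ge N$ and $m\equiv n \pmod N$. This relation, taken componentwise,
is a congruence of finite index on $(\natzero^d,+)$.

A {\em frame} is a language $w_1^*\cdots w_m^*$, where the $w_i$ are words,
and a language is {\em bounded} if it is contained in a frame. Finite
unions, products, and sets of prefixes of bounded languages are bounded.

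\begin{definition}
A language $L$ is {\em boundedly regular} if $L\cap B$ is regular for every
frame $B$.
\end{definition}

If $L$ is boundedly regular and $g$ is a homomorphism, then $g^{-1}(L)$ is
boundedly regular, because $g(B)$ is a frame and
$g^{-1}(L)\cap B=g^{-1}(L\cap g(B))\cap B$.

An $\NPCM$ is a nondeterministic machine with a one-way input followed by
an end-marker $\lhd$, a pushdown, and finitely many counters over
$\natzero$ that start at zero. A move depends on the state, the scanned
symbol, the top of the pushdown, and which counters are zero. It changes
the state, replaces the top symbol by a word, changes each counter by at
most one, and may advance the input head. A word is accepted if a final
state is reached while $\lhd$ is scanned. A number $l$ is given with the
machine such that, in accepting computations, no counter changes between
increasing and decreasing more than $l$ times. A $\DPCM$ is an $\NPCM$ in
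which at most one move applies at any time. Without the pushdown, these
machines are called $\NCM$ and $\DCM$. The same names are used for the
families of languages.

\begin{example}
The language $\{a^nxx^R \mid n\ge 1,\ x\in\{b,c\}^n\}$, where $x^R$ is the
reversal of $x$, is in $\DPCM$. The machine stores $n$ in a counter, pushes
letters while decreasing the counter, and begins to pop when the counter
reaches zero. Thus a zero test decides how the pushdown is used.
\end{example}

The algorithm uses the following two results.

\begin{theorem}\cite{Ibarra}\label{thm:ibarra}
For every $\NPCM$ $M$, the set $\psi(L(M))$ is effectively semilinear. In
particular, emptiness of $L(M)$ is decidable.
\end{theorem}

\begin{theorem}\cite{GS}\label{thm:gs}
A language $L\subseteq w_1^*\cdots w_m^*$ is regular if and only if
$\{(n_1,\ldots,n_m) \mid w_1^{n_1}\cdots w_m^{n_m}\in L\}$ is a finite
union of products of ultimately periodic sets. It is decidable whether a
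given semilinear set has this form.
\end{theorem}

A {\em pushdown alphabet} is an alphabet divided into calls, returns, and
internal letters. A {\em visibly pushdown automaton} (VPA) makes one move
per letter. It pushes one symbol on a call, pops one on a return, and
neither inspects nor changes the pushdown on an internal letter. It accepts
by final state, and its language is called a VPL. A word is {\em
well-matched} if its calls and returns are balanced. A {\em renaming} is a
letter-to-letter homomorphism that preserves the three kinds of letters.

\begin{theorem}\cite{AM}\label{thm:vpl}
Every VPL is accepted by a complete deterministic VPA, and VPLs are closed
under Boolean operations, renamings, and inverse renamings. Furthermore,
there is an injective encoding $\tau$ of words over a pushdown alphabet as
binary trees, with dummy leaves, such that $w$ is the preorder sequence of
the other labels of $\tau(w)$, and $K$ is a VPL if and only if $\tau(K)$ is
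a regular tree language.
\end{theorem}

A quasi-order is a {\em well-quasi-order} if every infinite sequence has
terms $x_i\le x_j$ with $i<j$. Finite products of well-quasi-orders, such
as $\natzero^d$, are well-quasi-orders. By Higman's lemma \cite{Higman}, so
are the finite sequences over a well-quasi-order, where one sequence is
below another if it is termwise below a subsequence of it.

\section{A Normal Form for $\DPCM$}
\label{sec:normal}

It will be convenient for each transition to perform one operation. We use
machines with $k$ counters and an initially empty pushdown, in which every
state is of one of the following kinds:
\begin{itemize}
\item a {\em read state}, with one transition for each input letter;
\item a {\em pop state}, with one transition for each pushdown symbol,
which removes that symbol;
\item a state with a single transition, which pushes a symbol, or increases
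a counter $i$ (written $\inc_i$), or does nothing;
\item a {\em decrement state} for a counter $i$, with two transitions
$\dec_i$ and $\last_i$. Both decrease the counter, and $\last_i$ is taken
exactly when the result is zero.
\end{itemize}
Transitions that do not read are {\em silent}. All final states are read
states, and a word is accepted if the first read state reached after
reading it is final.

A {\em path} is a finite sequence of transitions that starts in the initial
state and is consistent with the states and the pushdown. The counters are
ignored, so a path may take either transition at a decrement state. A {\em
computation} is a path that is also consistent with the counters. It may
end in any state. In a path, counter $i$ is {\em closed} if $\last_i$
occurs, and {\em open} if $\inc_i$ occurs but $\last_i$ does not. The {\em
level} of a path is its number of closed counters.

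\begin{definition}
A machine of this form is {\em normal} if:
\begin{itemize}
\item[(N1)] no path reaches a pop state with an empty pushdown;
\item[(N2)] in every path, the operations on counter $i$ form a prefix of a
word in $\inc_i^+\dec_i^*\last_i$, and the last state determines which
counters are open and which are closed;
\item[(N3)] no computation can be continued by an infinite sequence of
silent moves.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:normal}
Given a $\DPCM$ accepting $L$, a normal machine accepting $L\lhd$ can be
constructed.
\end{lemma}
\begin{proof}
The new machine treats $\lhd$ as an ordinary letter and keeps the scanned
symbol in its finite control. It begins by pushing a bottom marker, and
pushes the marker back immediately whenever it is popped. This gives (N1).

Each original counter is represented as the sum of several new ones, one
for each of its increasing phases. A decrement is applied to the most
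recently opened of these that is still open. The control records which
counters are open and closed, and therefore knows which original counters
are zero. This gives (N2). Call a non-final read state with loops on all
letters a {\em sink}; there is one for each status of the counters. If the
original machine blocks or exceeds its reversal-bound, a sink is entered.
If it accepts, a final state is entered, all of whose transitions lead to a
sink.

For (N3), consider the states from which the machine, started with an empty
pushdown, runs silently forever without meeting a decrement state. Such a
run does not depend on the counters, so these states can be computed by the
usual loop test for $\DPDA$. Turn each of them into a sink, which does not
change the language. An infinite silent continuation of a computation has
finitely many decrements, by (N2). After the last of them, take a moment at
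which the pushdown is lowest. The state at that moment is one of those just
replaced. Hence no such continuation remains.
\qed
\end{proof}

A normal machine reads every input completely and then reaches a read
state. So exchanging its final and non-final read states complements its
language.

For a path $\pi$, let $e(\pi)\in\mathbb{Z}^k$ be the total change that it
makes to the counters. By (N2), each counter first rises and then falls.
Therefore
\begin{equation}\label{eq:valid}
\mbox{$\pi$ is a computation} \iff
\mbox{$e(\pi)_i>0$ for all open $i$, and $e(\pi)_i=0$ for all other $i$.}
\end{equation}
In particular, a path with the same Parikh vector as a computation is
itself a computation.

\section{Separation by Visibly Pushdown Languages}
\label{sec:sep}

In this section, it is shown that conditions on Parikh vectors can be
replaced by a VPA, when their only purpose is to tell words inside a
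boundedly regular language from words outside it. Two devices that were
used for finite automata in \cite{CCLP} are adapted: counting the loops
that are erased from a run, and annotating the input with runs in order to
remove nondeterminism.

A {\em pattern} is a map from $\natzero^d$ to words of the form
\[
f(\vec n)=x_0\,y_1^{n_{i_1}}x_1\cdots y_m^{n_{i_m}}x_m ,
\]
where the words $x_s,y_s$ and the indices $i_s$ are fixed. Its values lie
in one frame, and $\psi(f(\vec n))$ is an affine function of $\vec n$. The
first lemma is a form of Parikh's theorem.

\begin{lemma}\label{lem:pattern}
For every VPL $K$, there is a finite set of patterns, all of whose values
are in $K$, and an assignment of one of these patterns $f_w$ and a vector
$\vec n_w$ to each $w\in K$, such that:
\begin{enumerate}
\item $\psi(f_w(\vec n_w))=\psi(w)$;
\item for every pattern $f$, every $N$, and every class $C$ of $\approx_N$,
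the set $\{w\in K \mid f_w=f,\ \vec n_w\in C\}$ is a VPL.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a complete deterministic bottom-up tree automaton for $\tau(K)$. The
{\em type} of a tree consists of the state at its root and the set of
states at all of its nodes. Let $H$ be the number of types, and measure
height by the number of nodes on a longest branch. A tree of height greater
than $H$ has two properly nested subtrees of the same type. Replacing the
larger by the smaller preserves the type of the whole tree. It erases a
context $c$ (a tree with one hole) that takes some state $z$ of the tree to
itself. Call $(c,z)$ a {\em loop}. Fix a rule for choosing the two
subtrees.

Define a tree $r(t)$ of height at most $H$ by induction on $t$. For a leaf,
$r(t)=t$. If $t=a(t_1,t_2)$, erase loops from $a(r(t_1),r(t_2))$ until its
height is at most $H$. Loops are only erased from trees of height $H+1$, so
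they belong to a fixed finite set. Let $\vec n(t)$ count how often each
loop is erased during the whole induction. Then $r(t)$ has the type of $t$,
the state of every erased loop occurs in $r(t)$, and the labels of $t$ are
those of $r(t)$ together with those of the erased contexts.

Let $b$ be an accepted tree of height at most $H$. For each state $z$
occurring in $b$, select one node with that state. Given a vector $\vec n$
indexed by the loops $(c,z)$ for these states, insert $n_{(c,z)}$ copies of
$c$ above the node selected for $z$, taking the loops in a fixed order. The
resulting tree is accepted, so it encodes a word $f_b(\vec n)\in K$. If the
preorder labels of $c$ are $u$ before the hole and $v$ after it, then $n$
copies contribute $u^n$ and $v^n$. Hence $f_b$ is a pattern.

For $w\in K$, let $f_w=f_{r(\tau(w))}$ and $\vec n_w=\vec n(\tau(w))$,
omitting the zero entries for loops whose state does not occur. The first
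property follows. A finite bottom-up automaton can compute $r(t)$ and the
$\approx_N$-class of $\vec n(t)$, so the second follows from Theorem
\ref{thm:vpl}.
\qed
\end{proof}

\begin{definition}
A subset $K'$ of a language $K$ is {\em saturated in $K$} if $x\in K'$,
$x'\in K$, and $\psi(x)=\psi(x')$ imply $x'\in K'$. A {\em counting VPL} is
a language $h(K')$, where $h$ is a renaming and $K'$ is saturated in some
VPL.
\end{definition}

Counting VPLs are closed under finite union, since the alphabets before
renaming can be taken to be disjoint.

\begin{lemma}\label{lem:sep}
Let $\Lambda$ be a boundedly regular language over a pushdown alphabet. Let
$V_1,V_2$ be counting VPLs with $V_1\subseteq\Lambda$ and
$V_2\cap\Lambda=\emptyset$. Then there is a VPL $S$ with $V_1\subseteq S$
and $V_2\cap S=\emptyset$.
\end{lemma}
\begin{proof}
Let $V_i=h_i(K_i')$, where $K_i'$ is saturated in the VPL $K_i$. Form the
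pushdown alphabet of all pairs of letters $(a,b)$ with $h_1(a)=h_2(b)$. Its
words are identified with the pairs of words $(x,y)$ with $h_1(x)=h_2(y)$,
and $h(x,y)$ denotes this common image. The set $K$ of those pairs with
$x\in K_1$ and $y\in K_2$ is a VPL. Apply Lemma \ref{lem:pattern} to $K$,
and let
\[
T=\{w\in K \mid h(f_w(\vec n_w))\in\Lambda\}.
\]

For each of the patterns $f$, the words $h(f(\vec n))$ lie in a frame $B$,
and $\Lambda\cap B$ is regular. Choose $N$ such that $s^N$ is idempotent
for every element $s$ of the syntactic monoid of $\Lambda\cap B$. Then
$s^m=s^n$ whenever $m\approx_N n$. So membership of $h(f(\vec n))$ in
$\Lambda$ depends only on the $\approx_N$-class of $\vec n$. By Lemma
\ref{lem:pattern}, $T$ is a VPL. By Theorem \ref{thm:vpl}, so is
\[
S=h_1\bigl(K_1\setminus\{x \mid (x,y)\in K\setminus T
\mbox{ for some } y\}\bigr).
\]

Let $w=(x,y)\in K$ and $f_w(\vec n_w)=(x',y')$. Then $x'\in K_1$,
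$y'\in K_2$, $\psi(x')=\psi(x)$, and $\psi(y')=\psi(y)$. If $x\in K_1'$,
then $x'\in K_1'$, so $h(x',y')\in V_1\subseteq\Lambda$ and $w\in T$. This
shows that $V_1\subseteq S$. In the same way, if $y\in K_2'$, then
$w\notin T$. So if $v=h_2(y)$ with $y\in K_2'$, every $x\in K_1$ with
$h_1(x)=v$ is removed in the definition of $S$, and $v\notin S$.
\qed
\end{proof}

\section{Repeated Segments of a Deterministic Pushdown}
\label{sec:segments}

In this section, $U$ is a machine of the form in Section \ref{sec:normal}
with no counters, and $Q_U$ is its set of states. Pushdown contents are
written with the top on the left. Let $L(p,\gamma)$ be the set of words
accepted from state $p$ with pushdown $\gamma$. A run that blocks, or stays
silent forever, does not accept.

Write $p\beta\xrightarrow{y}p'$ if $U$, started in $p$ with pushdown
$\beta$, first has an empty pushdown in state $p'$, having read exactly
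$y$. For $X\subseteq Q_U$, let
\[
X\cdot\beta=\{p' \mid p\beta\xrightarrow{y}p'
\mbox{ for some } p\in X \mbox{ and some } y\}.
\]
Then $X\cdot(\alpha\beta)=(X\cdot\alpha)\cdot\beta$. Two facts are
immediate from determinism.
\begin{itemize}
\item[(F1)] If $p\beta\xrightarrow{y}p'$, then
$y^{-1}L(p,\beta\delta)=L(p',\delta)$.
\item[(F2)] Fix $p$, $\beta$, and $y$. Whether $y\in L(p,\beta\delta)$
depends on $\delta$ only through which suffixes of $y$ belong to
$L(p',\delta)$, for each $p'\in\{p\}\cdot\beta$.
\end{itemize}
The {\em silent map} of $\beta$ is the partial function that sends $p$ to
$p'$ when $p\beta\xrightarrow{\lambda}p'$. A partial function $s$ between
linearly ordered sets is {\em monotone} if $p\le p'$ implies
$s(p)\le s(p')$ whenever both values are defined.

The next lemma is a version of the argument of Stearns and Valiant
\cite{Stearns,Valiant} for removing a pushdown segment. It allows several
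segments that can only be repeated together, as the counters will require.

\begin{lemma}\label{lem:segments}
Let $\gamma(n)=\alpha_0\beta_1^n\alpha_1\cdots\beta_r^n\alpha_r$ for
$n\ge 0$, and let $X_0,\ldots,X_r\subseteq Q_U$. Assume that:
\begin{enumerate}
\item $X_{i-1}\cdot\alpha_{i-1}=X_i=X_i\cdot\beta_i$ for $1\le i\le r$;
\item the silent map of each $\beta_i$ is monotone for some linear order on
$Q_U$;
\item for each $p\in X_0$ and each bounded language $B$, there are only
finitely many different sets $L(p,\gamma(n))\cap B$.
\end{enumerate}
Then for each $p\in X_0$, the language $L(p,\gamma(n))$ does not depend on
$n$.
\end{lemma}
\begin{proof}
First, we show that the languages converge. For any state $p$, pushdown
word $\alpha$, and input $y$, whether
\begin{equation}\label{eq:converge}
y\in L(p,\alpha\beta_1^{n_1}\alpha_1\cdots\beta_r^{n_r}\alpha_r)
\end{equation}
holds is the same for all $n_1,\ldots,n_r\ge(|y|+1)(|Q_U|+1)$. It is enough
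to increase one such $n_i$ by one. If the run on $y$ does not remove all of
$\beta_i^{n_i}$, nothing changes. Otherwise, it reads a letter during the
removal of at most $|y|$ copies of $\beta_i$, so it removes $|Q_U|$
consecutive copies silently. The $|Q_U|+1$ states at the boundaries of
these copies are obtained by iterating a monotone map. They form a monotone
sequence, and so two consecutive ones are equal. One more copy of $\beta_i$
can be inserted there without affecting the outcome.

Now use induction on $r$. There is nothing to prove for $r=0$. Otherwise,
write $\gamma(n)=\alpha_0\beta_1^n\delta(n)$. For $x\in X_1$, let $J_x$ be
the set of words that belong to $L(x,\beta_1^l\delta(m))$ for all large $l$
and $m$. By the statement about (\ref{eq:converge}), every other word is
outside this language for all large $l$ and $m$. By the same statement and
the third assumption, $L(p,\gamma(n))\cap B$ is eventually constant, for
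each $p\in X_0$ and each bounded $B$.

Fix $x\in X_1$. By the first assumption, we can choose for every
$x'\in X_1$ one run removing $\beta_1$ that leads from a state of $X_1$ to
$x'$, and one run removing $\alpha_0$ that leads from a state of $X_0$ to
$x'$. Going backwards from $x$ along $n$ runs of the first kind and one of
the second gives $p_n\in X_0$ and a word $y_n$ with
$p_n\alpha_0\beta_1^n\xrightarrow{y_n}x$. The sequence of states met going
backwards is ultimately periodic. So the words $y_n$ lie in a finite union
of sets $uv^*w$, and they form a bounded language $Y$.

Let $B$ be bounded. Since $YB$ is bounded, there is $n_0$ such that
$L(p_n,\gamma(n))$ and $L(p_n,\gamma(m))$ agree on $YB$ whenever
$m\ge n\ge n_0$. Taking left quotients by $y_n$ and using (F1),
\[
L(x,\delta(n))\cap B=L(x,\beta_1^{m-n}\delta(m))\cap B .
\]
Letting $m$ grow gives $L(x,\delta(n))\cap B=J_x\cap B$ for all $n\ge n_0$.
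Thus $\delta(n)$ and $X_1,\ldots,X_r$ satisfy the three assumptions. By
induction, $L(x,\delta(n))$ does not depend on $n$. Taking $B$ to be a
single word shows that $L(x,\delta(n))=J_x$, for all $n$ and all
$x\in X_1$.

Next, let $\delta$ be any pushdown word with $L(x,\delta)=J_x$ for all
$x\in X_1$. Then $\beta_1\delta$ has the same property. Indeed, given $y$,
the languages $L(x',\delta)$ and $L(x',\beta_1^l\delta(m))$ agree on the
suffixes of $y$, for all $x'\in X_1$ and all large $l,m$. So for
$x\in X_1$, (F2) gives
\[
y\in L(x,\beta_1\delta)\iff y\in L(x,\beta_1^{l+1}\delta(m))\iff y\in J_x .
\]
It follows that $L(x,\beta_1^n\delta(n))=J_x$ for all $n$ and all
$x\in X_1$. Applying (F2) to $\alpha_0$ completes the proof.
\qed
\end{proof}

\section{Decidability of Regularity for $\DPCM$}
\label{sec:main}

The idea of the main proof is as follows. We show that computations give
only finitely many left quotients, treating the levels from the highest to
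the lowest. Suppose that the levels above $j$ have been treated. Once a
computation of level $j$ closes another counter, the rest of the input can
be judged by a finite automaton, and the pushdown is no longer needed. We
are then free to keep operating the pushdown as though the counter had not
reached zero. In this imagined run, the counters have no influence on the
pushdown, and Lemma \ref{lem:sep} removes their influence on acceptance as
well. Hence every left quotient at level $j$ is the language of a
configuration of one $\DPDA$. The counters still restrict which of its
configurations arise. A well-quasi-order provides repetitions that respect
this restriction, and Lemma \ref{lem:segments} applies to them.

\begin{proposition}\label{prop:main}
If the language of a normal machine is boundedly regular, then it is
regular.
\end{proposition}
\begin{proof}
Let $M$ be a normal machine with $k$ counters whose language $L$ is
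boundedly regular.

Let $P_0$ be obtained from $M$ by ignoring the counters and always taking
$\dec_i$ at a decrement state. A state is {\em stalled} if $P_0$, started
there with an empty pushdown, runs silently forever. Let $P$ be obtained
from $P_0$ by turning each stalled state into a read state with a new loop
for each letter. Started with the state and pushdown at the end of any path
of $M$, the machine $P$ reads every input completely and then reaches a
read state. Indeed, it does not block, by (N1), and an infinite silent run
would be in a stalled state when its pushdown is lowest.

Let $\Delta$ consist of the transitions of $M$ and the new loops of $P$. It
is a pushdown alphabet, with pushes as calls and pops as returns. Let $g$
be the homomorphism that maps a transition to the letter that it reads, or
to $\lambda$ if it is silent. Then $\Lambda=g^{-1}(L)$ is boundedly
regular. The {\em residual} of a computation $\pi$ is
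$R(\pi)=g(\pi)^{-1}L$. We prove the following for $j=k,k-1,\ldots,0$.
\begin{quote}
$(H_j)$\quad There is a deterministic VPA $A_j$ over $\Delta$ such that the
residual of a computation $\pi$ of level $j$ is determined by the state of
$A_j$ after reading $\pi$.
\end{quote}
Every left quotient of $L$ is a residual, so this implies that $L$ is
regular.

Fix $j$, and assume $(H_i)$ for $j<i\le k$. Then computations of level
greater than $j$ have finitely many residuals. Each of these is regular,
since its left quotients are residuals of longer computations, and the
level never decreases.

Let $W$ be the set of words $\pi\rho\in\Delta^*$ such that $\pi$ is a
computation of level $j$, and $\rho$ is a run of $P$ that starts with the
state and pushdown reached by $\pi$ and ends in a read state of $P$. Let
$V_1=W\cap\Lambda$ and $V_2=W\setminus\Lambda$.

In the first claim, a continuation of $M$ that does not appear in the word
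is accounted for by a condition on the counter values from which it starts.
This device is used for right quotients of $\DCM$ languages in \cite{EIM}.

\begin{claim}\label{claim:counting}
$V_1$ and $V_2$ are counting VPLs.
\end{claim}
\begin{proof}
Call a sequence of transitions of $M$ {\em local} if it is silent and has
no unmatched pop. We first show that $\omega\in W$ if and only if one of
the following holds:
\begin{itemize}
\item[(a)] $\omega$ is a computation of level $j$ ending in a read state of
$M$;
\item[(b)] $\omega=\omega_1\omega_2$, where $\omega_1$ is a path of level
$j$, $\omega_2$ is a run of $P$ that continues it and ends in a read state
of $P$, and $\omega_1\sigma$ is a computation of level $j+1$ for some local
$\sigma$.
\end{itemize}
Each condition implies $\omega\in W$, since a prefix of a computation is a
computation. Conversely, let $\omega=\pi\rho\in W$, and let $\omega_1$ be
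the longest prefix of $\omega$ that is a computation of $M$. It extends
$\pi$ and has level $j$. If (a) fails, there are two possibilities. The
first is that $\omega_1$ ends in a decrement state where $M$ takes
$\last_i$. Then this transition serves as $\sigma$. The second is that
$\omega_1$ ends in a stalled state. Then $M$ follows the infinite silent
run of $P_0$ until it takes some $\last_i$, which it must do by (N3). The
moves up to and including that transition serve as $\sigma$.

In case (a), $\omega\in\Lambda$ exactly when its last state is final. The
paths of level $j$ that end in a given state form a VPL, and by
(\ref{eq:valid}) the computations are saturated in it.

Case (b) arises only if $j<k$. Here $\omega\in\Lambda$ exactly when
$g(\omega_2)\in R(\omega_1\sigma)$, since $\sigma$ is silent. Fix a state
$q$ of $M$, a state $z$ of $A_{j+1}$, and a residual $R$ of level $j+1$.
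Write the letters of $\omega_1$ in a marked copy of $\Delta$. Let $K$ be
the set of marked words $\omega_1\omega_2$ such that:
\begin{itemize}
\item $\omega_1$ is a path of level $j$ that ends in $q$ and leads
$A_{j+1}$ to $z$;
\item $\omega_2$ is a run of $P$ that continues it and ends in a read state
of $P$, and $g(\omega_2)\in R$.
\end{itemize}
As $R$ is regular, $K$ is a VPL. Let $K'$ consist of those words of $K$ for
which $\omega_1\sigma$ is a computation of level $j+1$ with residual $R$,
for some local $\sigma$.

Suppose that $\omega_1\omega_2\in K'$, with witness $\sigma$, and that
$\omega_1'\omega_2'\in K$ has the same Parikh vector. Because of the marks,
$\psi(\omega_1')=\psi(\omega_1)$. Since $\sigma$ is local,
$\omega_1'\sigma$ is a path, and it leads $A_{j+1}$ to the same state as
$\omega_1\sigma$ does. It is a computation by (\ref{eq:valid}), and its
residual is $R$ by $(H_{j+1})$. So $K'$ is saturated in $K$.

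Removing the marks is a renaming. Taking the union over all $q,z,R$, and
adding the words from case (a), shows that $V_1$ is a counting VPL. For
$V_2$, use non-final read states in case (a), and $g(\omega_2)\notin R$ in
case (b).
\qed
\end{proof}

By Lemma \ref{lem:sep}, there is a complete deterministic VPA $A$ that
accepts all of $V_1$ and nothing from $V_2$. Let $U$ be the product of $P$
with $A$, in which $A$ reads the transitions taken by $P$. The two
components push and pop at the same times, so $U$ has one pushdown, which
holds pairs of symbols. A read state of $U$ is final if its $A$-component
is final. Form the product $M\times A$ in the same way. It has the same
states and pushdown symbols as $U$. Let $c(\pi)$ be the state and pushdown
of $M\times A$ after a path $\pi$.

Let $\pi$ be a computation of level $j$, and let $\rho$ be the run of $P$
that continues it on an input $v$, up to the next read state. Then
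$\pi\rho\in W$, so $A$ accepts $\pi\rho$ exactly when $g(\pi)v\in L$.
Hence, for the languages of $U$,
\begin{equation}\label{eq:residual}
L(c(\pi))=R(\pi)\quad\mbox{for every computation $\pi$ of level $j$.}
\end{equation}

The next claim repeats the difference between two comparable computations,
a technique familiar from vector addition systems (see \cite{ASSZ}).

\begin{claim}\label{claim:finite}
The computations of level $j$ have finitely many residuals.
\end{claim}
\begin{proof}
A computation of level $j$ factors uniquely as
\[
\pi=w_0\,t_1w_1\cdots t_hw_h ,
\]
where $t_1,\ldots,t_h$ are its unmatched pushes and each $w_i$ is
well-matched. In $M\times A$, let $p_i$ be the state after $w_i$, and let
$Z_i$ be the symbol pushed by $t_i$. Thus $c(\pi)=(p_h,Z_h\cdots Z_1)$.

For states $p,p'$ of $M\times A$, the well-matched sequences of transitions
that lead from $p$ to $p'$, ignoring the counters, form a VPL. Fix a finite
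set of patterns for each of these VPLs, by Lemma \ref{lem:pattern}. Replace
each $w_i$ by a value $f_i(\vec n_i)$ of one of the patterns for its two
states, with the same Parikh vector. By (\ref{eq:valid}) the result is
again a computation of level $j$. The configuration $c(\pi)$ is unchanged,
and by (\ref{eq:residual}) so is the residual. We may therefore assume that
$w_i=f_i(\vec n_i)$ for all $i$.

Next, we record how $U$ can remove this pushdown. Let $Y_h=\{p_h\}$ and
$Y_{i-1}=Y_i\cdot Z_i$. Also choose linear orders $<_0,\ldots,<_h$ on $Q_U$
such that the silent map of $Z_i$ is monotone from $<_i$ to $<_{i-1}$. To
do so, choose $<_0$ arbitrarily. Then obtain $<_i$ by sorting the states
according to the position of their images in $<_{i-1}$, breaking ties
arbitrarily and placing states without an image last.

Call $\theta_i=(p_i,Y_i,<_i)$ the {\em signature} at height $i$. For
$1\le i\le h$, call $t_iw_i$ a {\em block}, and give it the label
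$(\theta_{i-1},t_i,f_i,\theta_i)$. There are finitely many labels. One
block is below another if they have the same label and the vector
$\vec n_i$ of the first is componentwise at most that of the second. For a
second computation $\pi'$, whose data are primed, let $\pi\preceq\pi'$ if:
\begin{enumerate}
\item $\theta_0=\theta'_0$, $\theta_h=\theta'_{h'}$, $f_0=f_0'$, and
$\vec n_0\le\vec n_0'$;
\item $e(\pi)\le e(\pi')$;
\item the sequence of blocks of $\pi$ is termwise below a subsequence of
the blocks of $\pi'$.
\end{enumerate}
Since $e(\pi)\in\natzero^k$, this is a well-quasi-order by Higman's lemma.
If there were infinitely many residuals, there would be computations
$\pi\preceq\pi'$ with different residuals. So it suffices to show that
$\pi\preceq\pi'$ implies $R(\pi)=R(\pi')$.

Fix a subsequence as in the third condition, and call a maximal sequence of
consecutive blocks of $\pi'$ outside it a {\em gap}. A gap has the same
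signature at both ends. Between the blocks matched with blocks $i$ and
$i+1$ of $\pi$, that signature is $\theta_i$. For a gap at the beginning or
the end, the first condition is used.

For $n\ge 0$, form $\pi(n)$ from $\pi'$ as follows. Replace each gap by $n$
copies of itself. Where a factor $f(\vec m)$ of $\pi$ is matched with a
factor $f(\vec m')$ of $\pi'$, including the pair $w_0,w_0'$, replace the
latter by $f(\vec m+n(\vec m'-\vec m))$. Then $\pi(0)=\pi$ and
$\pi(1)=\pi'$. The states fit together and no block has an unmatched pop,
so $\pi(n)$ is a path, and it leads $M\times A$ to $p_h$. By (N2), it has
the same open and closed counters as $\pi$. Moreover,
\[
e(\pi(n))=e(\pi)+n\bigl(e(\pi')-e(\pi)\bigr).
\]
This vector is positive on the open counters, by the second condition, and
zero on the others. By (\ref{eq:valid}), $\pi(n)$ is a computation of level
$j$.

We have $c(\pi(n))=(p_h,\gamma(n))$, where
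$\gamma(n)=\alpha_0\beta_1^n\alpha_1\cdots\beta_r^n\alpha_r$ and
$\beta_1,\ldots,\beta_r$ are the words left on the pushdown by the gaps,
listed from the top. Let $X_0=\{p_h\}$, and let $X_i$ be the set in the
signature at the ends of the gap for $\beta_i$. The first assumption of
Lemma \ref{lem:segments} holds by the definition of the sets $Y'_i$ for
$\pi'$. The silent map of $\beta_i$ is a composition of monotone maps, and
the orders at the two ends of its gap are equal. This gives the second
assumption.

For the third, note that all the words $g(\pi(n))$ lie in one frame $B_0$.
If $B$ is contained in a frame $B_1$, then by (\ref{eq:residual}),
\[
L(p_h,\gamma(n))\cap B=\bigl(g(\pi(n))^{-1}(L\cap B_0B_1)\bigr)\cap B .
\]
Since $L\cap B_0B_1$ is regular, there are finitely many such sets. Lemma
\ref{lem:segments} now gives
$R(\pi)=L(p_h,\gamma(0))=L(p_h,\gamma(1))=R(\pi')$.
\qed
\end{proof}

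It remains to build $A_j$. By Claim \ref{claim:finite}, there is a finite
set $D$ of words, closed under taking suffixes, on which any two different
residuals of level $j$ differ. For a pushdown word $\gamma$ of $U$, let
\[
E(\gamma)=\{(p,y)\in Q_U\times D \mid y\in L(p,\gamma)\}.
\]
By (F2), $E(Z\gamma)$ is determined by the symbol $Z$ and by $E(\gamma)$.
The VPA $A_j$ simulates $M\times A$ along the transitions that it reads,
and holds $E(\gamma)$ for the current pushdown $\gamma$ in its state. It
saves the old value on a push and restores it on a pop. By
(\ref{eq:residual}), its state after a computation $\pi$ of level $j$
determines $R(\pi)\cap D$, and hence $R(\pi)$. This proves $(H_j)$.
\qed
\end{proof}

This gives the characterization.

\begin{corollary}\label{cor:char}
A $\DPCM$ language $L$ is regular if and only if
$L\cap w_1^*\cdots w_m^*$ is regular for all $m$ and all words
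$w_1,\ldots,w_m$.
\end{corollary}
\begin{proof}
Only sufficiency needs proof. Let $L$ be boundedly regular. For a frame
$B$, the language $B'=\{u \mid u\lhd\in B\}$ is bounded and regular, and so
$(L\lhd)\cap B=(L\cap B')\lhd$ is regular. By Lemma \ref{lem:normal} and
Proposition \ref{prop:main}, $L\lhd$ is regular, and therefore so is $L$.
\qed
\end{proof}

None of the automata in the proof of Proposition \ref{prop:main} has to be
computed in order to obtain an algorithm.

\begin{proposition}\label{prop:decide}
It is decidable whether a given $\DPCM$ accepts a regular language. If it
does, an equivalent finite automaton can be constructed.
\end{proposition}
\begin{proof}
Let $M$ be the given machine. By Lemma \ref{lem:normal}, construct normal
machines for $L=L(M)\lhd$ and for its complement. Both can be regarded as
$\NPCM$s. Run the following two searches in parallel.

The first enumerates the deterministic finite automata $F$. It tests
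whether $L=L(F)$, by checking that $L\setminus L(F)$ and $L(F)\setminus L$
are empty, using Theorem \ref{thm:ibarra}. It succeeds exactly when $L$ is
regular, and an automaton for $L(M)$ is then obtained from $F$.

The second enumerates the frames $B=w_1^*\cdots w_m^*$. For new letters
$a_1,\ldots,a_m$, an $\NPCM$ accepts
\[
\{a_1^{n_1}\cdots a_m^{n_m} \mid w_1^{n_1}\cdots w_m^{n_m}\in L\}
\]
by simulating the machine for $L$ on $w_i$ whenever it reads $a_i$. So the
set of exponents is effectively semilinear by Theorem \ref{thm:ibarra}, and
Theorem \ref{thm:gs} decides whether $L\cap B$ is regular. This search
succeeds when it finds a non-regular intersection. By Proposition
\ref{prop:main}, that happens exactly when $L$ is not regular.
\qed
\end{proof}

There are finitely many machines with a description of a given length, so
the following is immediate.

\begin{corollary}
The number of states of the minimal finite automaton for a regular $\DPCM$
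language is bounded by a computable function of the size of the $\DPCM$.
\end{corollary}

A {\em deterministic pushdown Parikh automaton} is a $\DPDA$ whose
transitions are labelled by vectors over $\natzero$. It accepts if it halts
at the end of the input in a final state, and the sum of the labels belongs
to a given semilinear set. Machines of this type whose pushdown is a single
counter are studied in \cite{CGPR}.

\begin{corollary}
Regularity is decidable for deterministic pushdown Parikh automata.
\end{corollary}
\begin{proof}
A $\DPCM$ can accumulate the sum in counters. For a semilinear set $C$, the
language $\{a_1^{n_1}\cdots a_d^{n_d} \mid \vec n\in C\}$ is effectively in
$\DCM$ \cite{IS}. At the end of the input, the $\DPCM$ simulates a machine
for this language, decreasing counter $i$ in place of reading $a_i$. Now
apply Proposition \ref{prop:decide}.
\qed
\end{proof}

\section{Failure of the Characterization for Nondeterministic Machines}
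\label{sec:nondet}

A standard example shows that a small amount of nondeterminism is enough
for Corollary \ref{cor:char} to fail.

\begin{proposition}
There is a boundedly regular, non-regular language that is accepted by an
$\NCM$ with one 1-reversal-bounded counter, and that is also a union of two
deterministic one-counter languages.
\end{proposition}
\begin{proof}
Take the complement of $G=\{aba^2b\cdots a^nb \mid n\ge 1\}$. The lengths
of the words of $G$ have unbounded gaps, so $G$ is not regular. For a fixed
frame, there is a bound on the number of different lengths of maximal
blocks of $a$'s within any one of its words. So $G$ meets each frame in a
finite set, and its complement is boundedly regular.

A word is outside $G$ if it is not in $ab(a^+b)^*$, or if some block of
$a$'s is not exactly one letter longer than the preceding block. An $\NCM$
can guess these two blocks and compare them with one reversal.
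Alternatively, one deterministic one-counter machine can check the format
and the pairs of blocks that begin at odd positions, and another can check
the pairs that begin at even positions.
\qed
\end{proof}

For both of these classes regularity is undecidable, by the usual encoding
of invalid computations of counter machines (cf.\ \cite{BB}).

\section{Conclusions}

We showed that a language accepted by a deterministic pushdown automaton
with reversal-bounded counters is regular exactly when its intersections
with the sets $w_1^*\cdots w_m^*$ are regular. These intersections are
described by computable semilinear sets, and it follows that regularity is
decidable for $\DPCM$ and for deterministic pushdown Parikh automata.

Some questions remain. The proof uses Higman's lemma, and it gives no
explicit bound on the size of a witnessing frame or of an equivalent finite
automaton. Is the problem solvable in elementary time? Also, does the
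characterization hold for unambiguous $\NPCM$s? Without counters, a
positive answer would decide regularity of unambiguous context-free
grammars.

\end{document}
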